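\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\DeclareMathOperator{\vr}{Var}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Ag}{\mathfrak A}
\newcommand{\Lg}{\mathfrak L}
\newcommand{\G}{\mathrm G}
\newcommand{\RA}{\mathrm{RA}_2}
\newcommand{\Gr}[2]{\Tilde{\mathrm G}_{#1}(#2)}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem*{rem}{Remark}
\title{\bfseries Grassmann algebras of finite rank and limit varieties of right alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
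\begin{document}
\maketitle

\begin{abstract}
In 2015, A.~Kuz'min found a finitely based subvariety $\V$ of the variety $\RA$ of right alternative metabelian algebras, over a field of characteristic $\neq2,3$, whose Grassmann algebra of rank~$2$ is non-finitely based and has the same identities as the Grassmann envelope of a five-dimensional superalgebra.
We prove three results over an arbitrary field. The Grassmann algebra of rank~$r$ of the whole variety $\RA$ is finitely based only for $r=1$. A larger finitely based variety of right alternative algebras has non-finitely based Grassmann algebras of all ranks, including rank~$1$. The dimension five is the least possible in $\RA$.
In characteristic $\neq2$ we characterize the non-finitely based subvarieties of $\V$ and show that $\V$ contains exactly one limit variety, whereas $\RA$ contains at least continuum many.
\end{abstract}

\begin{list}{}{\rightmargin=\leftmargin\small}
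\item{\bfseries Key words:}
non-finitely based variety, Spechtian variety, limit variety, right alternative algebra, metabelian algebra, superalgebra, Grassmann algebra.
\end{list}

\section*{Introduction}

A variety of algebras is \textit{Spechtian} if it and all its subvarieties have finite bases of identities. A \textit{limit} variety is a non-finitely based one whose proper subvarieties are all finitely based. By Zorn's lemma, each non-finitely based variety contains a limit variety.
Associative algebras in characteristic~$0$ form a Spechtian variety by A.~R.~Kemer's theorem~\cite{Kemer}. In contrast, S.~V.~Pchelintsev~\cite{P00} found a limit variety of alternative algebras in characteristic~$3$. We refer to~\cite{Drensky} for a recent survey.

\medskip
Let $\F$ be a field and let $(a,b,c)=(ab)c-a(bc)$. We deal with the identities
\begin{align}
(x,y,y)&=0\quad(\textit{right alternativity}),\label{ra}\\
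(xy)(zt)&=0\quad(\textit{the metabelian law}),\label{met}\\
(xy)x&=0,\label{jn}\\
\bigl(x((zt)x)\bigr)y&=0.\label{vv}
\end{align}
The varieties $\RA\supset\RA'\supset\V$ are defined by the first two, the first three, and all four of them, respectively. For $\chr\F\neq2$ these are the varieties so denoted in~\cite{K15}; see Sec.~\ref{ss:free}.
We write $A^k$ for the span of all products of at least $k$ elements of an algebra $A$. Let $\W$ be the variety of right alternative algebras with $A^3A^3=0$. It is finitely based and contains $\RA$.

V.~P.~Belkin~\cite{Belkin} showed that $\RA$ is not Spechtian, and I.~M.~Isaev~\cite{I86} found finite-dimensional non-finitely based algebras in it. Some Spechtian subvarieties of $\RA$ are supplied by the theorem of Yu.~A.~Medvedev~\cite{Medvedev}.

Let $\G=\G_0\oplus\G_1$ be the unital Grassmann algebra on $e_1,e_2,\ldots$, with $e_i^2=0$ and $e_ie_j=-e_je_i$. The \textit{Grassmann envelope} of a superalgebra $A=A_0\oplus A_1$ is $\G(A)=\G_0\otimes A_0+\G_1\otimes A_1$. If $\G(A)$ lies in a variety $\U$, then $A$ is called a \textit{$\U$-superalgebra}. Take for $A$ the free $\U$-superalgebra on odd generators $u_1,\dots,u_r$. The elements $e_{i+rj}\otimes u_i$ $(1\leqslant i\leqslant r,\ j\geqslant0)$ generate the \textit{Grassmann $\U$-algebra} $\Gr r\U$ \textit{of rank $r$}.

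Pchelintsev~\cite{P07} proved that $\vr\Gr1\RA$ is Spechtian and $\vr\Gr2\RA$ is not. A.~Kuz'min~\cite{K15} then asked whether the Grassmann algebras of a finitely based variety must themselves be finitely based, and gave a counterexample of rank~$2$. For $\chr\F\neq2,3$ he found an infinite irreducible system defining $\vr\Gr2\V$ within $\V$, and proved that this variety is generated by the envelope of a five-dimensional superalgebra $\A'$. He also observed that it is not a limit variety.
His example is confined to rank~$2$, since $\vr\Gr3\V=\V$. It does not decide whether $\Gr r\RA$ is finitely based for any $r\geqslant2$. Nor does the later result~\cite{KS} that $\RA'$ has infinite basic superrank in characteristic~$0$.

Our first theorem answers Kuz'min's question in the negative for every rank and every field.

\begin{theorem}\label{t1}
Let $\F$ be an arbitrary field and let $\U$ be a variety in which $A^kA^k=0$ for some fixed $k$.
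\begin{enumerate}
\item If $\U\supseteq\RA'$, then $\Gr r\U$ is non-finitely based for all $r\geqslant2$.
\item If $\U\supseteq\W$, then $\Gr r\U$ is non-finitely based for all $r\geqslant1$.
\end{enumerate}
Moreover, $\Gr r\RA$ is finitely based if and only if $r=1$.
\end{theorem}

The second theorem shows that the dimension of $\A'$ is optimal and removes the restriction on the characteristic.

\begin{theorem}\label{t2}
Over an arbitrary field, the Grassmann envelope of any $\RA$-superalgebra of dimension at most four generates a Spechtian variety. The algebras $\G(\A')$ and $\Gr2\V$ are non-finitely based. Thus the least dimension of an $\RA$-superalgebra with non-finitely based envelope is five.
\end{theorem}

Next we settle the question of minimality. Let $L_x,R_x$ be the operators of left and right multiplication, written on the right, and put
$$
H_n=L_{x_1}R_{x_2}\cdots L_{x_{2n-1}}R_{x_{2n}},\qquad n\geqslant1 .
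$$
Let $\Lg$ be the variety generated by $\G(\B)$ and $\G(\C)$, where $\B$ and $\C$ are the superalgebras of dimensions four and five defined in Sec.~\ref{ss:aux}.

\begin{theorem}\label{t3}
Let $\chr\F\neq2$. Then $\Lg$ is the only limit subvariety of $\V$. A subvariety $\U\subseteq\V$ is Spechtian if and only if it satisfies, for some $n$, one of the identities
\begin{align}
(x_1x_2)H_n&=0,\label{head}\\
(zt)H_nL_{x_{2n}}&=0.\label{tail}
\end{align}
It is non-finitely based if and only if $\U\supseteq\Lg$ and the ideal of identities of $\U$ in the free $\V$-algebra has elements of arbitrarily large degree.
\end{theorem}

No finite or countable list of forbidden subvarieties can play the same role for $\RA$.

\begin{theorem}\label{t4}
If $\chr\F\neq2$, then $\RA'$ has at least continuum many limit subvarieties.
\end{theorem}

Several ideas below are borrowed. The normal form in the free $\V$-algebra, the superalgebras $\A,\A'$, and the polynomials $g_n$ come from~\cite{K15}. Theorem~\ref{t1} uses an algebra that agrees with a given one on all short identities but lies outside every variety with a certain finiteness property. This principle underlies the inherently and strongly non-finitely based algebras of~\cite{I89,IK}. The use of Higman's lemma in finite basis problems goes back to D.~E.~Cohen~\cite{Cohen}. Algebras built from Sturmian words appear in~\cite{GMZ}, and in~\cite{MV} they yield uncountably many almost nilpotent metabelian varieties in characteristic~$0$.

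\section{Preliminaries}

\subsection{Common notations}

The field $\F$ is arbitrary unless stated otherwise. We use the following notations:
\begin{trivlist}
\item[] $X=\{x_1,x_2,\dots\}$ is the set of variables, $L_i=L_{x_i}$, and $R_i=R_{x_i}$;
\item[] $T,T'$ stand for either of the symbols $L,R$;
\item[] $|a|$ is the parity of a homogeneous element $a$;
\item[] $\Tilde f$ is the superization of a multilinear polynomial $f$ by the sign rule, so that $f=0$ holds in $\G(A)$ exactly when $\Tilde f$ vanishes on homogeneous elements of $A$;
\item[] $\G^+(A)$ is the part of $\G(A)$ whose Grassmann coefficients have no constant term;
\item[] $c_n(\U)$ is the dimension of the space of multilinear polynomials in $x_1,\dots,x_n$ modulo the identities of $\U$.
\end{trivlist}
A variety is finitely based if and only if it can be defined by identities of bounded degree. In particular, nilpotent varieties are Spechtian.

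\subsection{Identities of Grassmann envelopes}

\begin{lm}\label{l:env}
A polynomial $f$ is an identity of $\G^+(A)$ if and only if the superized complete linearizations of all its multihomogeneous components vanish on~$A$. The same criterion holds for $\G(A)$ if $A_0$ lies in an ideal with zero multiplication, and for $\Gr r\U$ if $A$ is the free $\U$-superalgebra on $r$ odd generators.
\end{lm}

\begin{proof}
Substitute $x_i=\sum_jb_{ij}$, where $b_{ij}=g_{ij}\otimes a_{ij}$ and each $g_{ij}$ is a monomial of~$\G$. In all three cases a product containing the same $b_{ij}$ twice is zero. Group the remaining terms according to the set of the $b_{ij}$ they contain. Each group is a value of the complete linearization of a component of $f$. This proves sufficiency.

For necessity, fix a component of multidegree $(n_1,n_2,\dots)$. Take exactly $n_i$ summands for $x_i$, with pairwise disjoint monomials $g_{ij}\neq1$. Different groups then have different Grassmann factors, so the group containing all the $b_{ij}$ vanishes. In the case of $\Gr r\U$ it is enough to let the $a_{ij}$ be monomials in the generators, and then the $g_{ij}$ can be chosen so that $b_{ij}\in\Gr r\U$.
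\end{proof}

In particular, these three ideals of identities are multihomogeneous.

\begin{lm}\label{l:exp}
If $A^kA^k=0$ in $\U$, then $c_n(\vr\Gr r\U)\leqslant C^n$ for some constant~$C$.
\end{lm}

\begin{proof}
Let $A$ be the free $\U$-superalgebra on $r$ odd generators. Let homogeneous elements $b_1,\dots,b_l$ span it modulo $A^k$. A multilinear monomial with two arguments in $A^k$ is zero. Hence $\Tilde f$ vanishes on $A$ provided that it vanishes on all $n$-tuples of generators of the absolutely free superalgebra on the symbols $b_1,\dots,b_l$ and two more symbols, one even and one odd. There are $(l+2)^n$ such tuples, and each imposes at most $4^n(l+2)^n$ linear conditions on~$f$.
\end{proof}

\subsection{Operator relations}

Let $V$ be a graded ideal of a superalgebra $A$ with $V^2=0$. For homogeneous $a\in A$ and $v\in V$ put
$$
v\rho_a=va,\qquad v\lambda_a=(-1)^{|a||v|}av,\qquad \sigma_a=\rho_a+\lambda_a .
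$$
Then $(g\otimes v)R_{h\otimes a}=gh\otimes v\rho_a$ and $(g\otimes v)L_{h\otimes a}=gh\otimes v\lambda_a$.

Fix a homogeneous basis of $A$ containing a basis of $V$. The algebra $\G(A)$ is right alternative if and only if the basis elements satisfy
\begin{equation}\label{sra}
(a,b,c)+(-1)^{|b||c|}(a,c,b)=0,\qquad (a,b,b)=0\ \text{ for even }b .
\end{equation}
Triples with two entries in $V$ impose no condition. Triples with exactly one entry in $V$ give
\begin{gather}
\rho_a\rho_b+(-1)^{|a||b|}\rho_b\rho_a=\rho_{ab}+(-1)^{|a||b|}\rho_{ba},\qquad
\rho_a^2=\rho_{a^2}\ \text{ for even }a,\label{srho}\\
\lambda_{ab}=(-1)^{|a||b|}\sigma_b\lambda_a-\lambda_a\rho_b .\label{slam}
\end{gather}
In particular, on the square of an ordinary $\RA$-algebra we have
\begin{equation}\label{lr}
L_xR_y=R_yL_x+L_yL_x .
\end{equation}

\begin{lm}\label{l:test}
Let an algebra $E=Y\oplus P\oplus Q$ satisfy
$$
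(P+Q)^2=PY=0,\qquad YY+QY\subseteq P,\qquad YP\subseteq Q,
$$
and let $x^2=0$, $(xp)x=0$, $xq=-qx$ for all $x\in Y$, $p\in P$, $q\in Q$. Then $E\in\RA'$.
\end{lm}

\begin{proof}
Since $E^2\subseteq P+Q$, the algebra is metabelian. Let $a=x+p+q$ and $b=x'+p'+q'$. Then $(ab)a=(xp')x=0$. Also $a^2=xp$, so that
$$
ba^2=x'(xp)=-(xp)x'=(x'p)x=(ba)a.\qedhere
$$
\end{proof}

The identities of a nonzero metabelian variety have no linear terms, because the variety contains a nonzero algebra with zero multiplication. Modulo~\eqref{met}, a polynomial without linear terms is a combination of monomials $(x_ix_j)H$, where $H$ is a word in the symbols $L_k,R_k$. Define its \textit{derivatives} by
$$
\partial_k\bigl((x_ix_j)H\bigr)=\delta_{ik}R_jH+\delta_{jk}L_iH .
$$
If $V\supseteq E^2$ is an ideal of an algebra $E$ and $V^2=0$, then for $a_i\in E$ and $v_i\in V$ we have
\begin{equation}\label{der}
f(a_1+v_1,a_2+v_2,\dots)=f(a_1,a_2,\dots)+\sum_kv_k\,\partial_kf(a_1,a_2,\dots).
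\end{equation}
An \textit{operator identity} of a metabelian variety $\U$ is a polynomial in the $L_k,R_k$ that annihilates the square of every algebra in $\U$ under all substitutions. By~\eqref{der}, the derivatives of an identity are operator identities.

\section{Chain superalgebras}

\subsection{Short identities of chains}\label{ss:chain}

Let $\eps\in\{0,1\}$ and let $s=(s_0,s_1,\dots)$ be a nonzero sequence of nonnegative integers. The \textit{chain} $\K_\eps(s)=Y\oplus V$ is the following superalgebra with $Y^2=V^2=0$.

The basis of $Y$ consists of the \textit{letters}: an odd element $y$ and elements $u_j$ of parity $\eps$, where $1\leqslant j\leqslant\sup s$. The basis of $V$ is the union of the \textit{blocks} with numbers $i\geqslant0$. Block $i$ is $\{p_i,q_i\}$ if $s_i=0$, and $\{p_i,q_i,q'_i\}$ otherwise. The nonzero actions of the letters are
\begin{align*}
s_i=0:\quad& p_i\lambda_y=q_i,\qquad q_i\rho_y=-q_i\lambda_y=p_{i+1};\\
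s_i=j>0:\quad& p_i\lambda_y=q_i,\qquad p_i\lambda_{u_j}=q'_i,\qquad q'_i\rho_y=-q'_i\lambda_y=p_{i+1},\\
& q_i\rho_{u_j}=-q_i\lambda_{u_j}=-(-1)^\eps p_{i+1}.
\end{align*}
We take $p_0$ even, which determines all the other parities.

Every chain is an $\RA'$-superalgebra. Indeed, apply Lemma~\ref{l:test} to its envelope, with $P$ coming from the $p_i$ and $Q$ from the $q_i,q'_i$. For $x=\eta\otimes y+\sum\xi_j\otimes u_j$, the element $(g\otimes p_i)L_xR_x$ equals $g\eta^2\otimes p_{i+1}$ or $g(\xi_j\eta-(-1)^\eps\eta\xi_j)\otimes p_{i+1}$, and both are zero. The other hypotheses are immediate.

We shall use the following \textit{locality property}. Let $f$ be multilinear of degree $n\geqslant2$. A value of $\Tilde f$ on basis elements is zero unless exactly one argument lies in $V$. If this argument is in block $i$, then the computation involves only the blocks $i,\dots,i+n-1$.

\begin{lm}\label{l:growth}
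Fix $d\geqslant2$. Put $s_{jd}=j$ for $j\geqslant1$ and $s_i=0$ for all other $i$, and let $\Bar s_i=\min(s_i,1)$. If a variety $\U$ is defined by identities of degree at most $d$ and contains $\G^+(\K_\eps(\Bar s))$, then $c_{2kd+3}(\U)\geqslant k!$ for all $k$.
\end{lm}

\begin{proof}
Let $f$ be multilinear of degree at most $d$, and suppose that $\Tilde f$ vanishes on $\K_\eps(\Bar s)$. Evaluate $\Tilde f$ on basis elements of $\K_\eps(s)$. By locality, at most one of the letters $u_j$ acts nontrivially on the blocks involved. If another such letter is among the arguments, the value is zero. Otherwise we rename $u_j$ as $u_1$ and obtain a value computed in $\K_\eps(\Bar s)$, which is again zero. By Lemma~\ref{l:env}, $\G^+(\K_\eps(s))\in\U$.

For a permutation $\pi$ of $1,\dots,k$, let $m_\pi$ be a multilinear monomial $z\,LR\cdots LR$ with $kd+1$ pairs $LR$, numbered from $0$. The symbol $L$ of pair $jd$ carries the variable $t_{\pi(j)}$, for $1\leqslant j\leqslant k$. The remaining places carry distinct variables that do not depend on $\pi$. Given a permutation $\tau$, substitute $z=p_0$, $t_{\tau(j)}=u_j$, and $y$ for all other variables. Then $m_\tau$ becomes $\pm p_{kd+1}$, while $m_\pi$ vanishes for $\pi\neq\tau$. So the $k!$ monomials $m_\pi$ are linearly independent modulo the identities of $\U$.
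\end{proof}

\subsection{Superalgebras on one and two odd generators}

\begin{lm}\label{l:deform}
Let $s$ be a nonzero sequence of zeros and ones.
\begin{enumerate}
\item There is an $\RA'$-superalgebra on two odd generators all of whose multilinear superidentities hold in $\K_1(s)$.
\item There is a $\W$-superalgebra on one odd generator all of whose multilinear superidentities hold in $\K_0(s)$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $u=u_1$. Add to $\K_\eps(s)$ a block with number $-1$, where $s_{-1}=0$ and $p_{-1}$ is even. Let $\D_\eps$ be obtained from this extended chain by introducing the new products
\begin{align*}
\eps=1:\quad& yy=p_{-1};\\
\eps=0:\quad& yy=u+p_{-1},\qquad q_i\rho_y=q'_i,\quad q_i\lambda_y=-2q'_i\quad\text{whenever }s_i=1 .
\end{align*}
Lemma~\ref{l:test} applies to $\G(\D_1)$ as before, so $\D_1$ is an $\RA'$-superalgebra.

Let us check that $\D_0$ is a $\W$-superalgebra. We have $\D_0^3\subseteq V$ and $V^2=0$. The only nonzero associator of three letters is $(y,y,y)=-q_{-1}$, and~\eqref{sra} permits it. Conditions \eqref{srho} and \eqref{slam} become
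\begin{gather*}
\rho_u^2=0,\qquad \rho_y\rho_u+\rho_u\rho_y=0,\qquad \sigma_u\lambda_u=\lambda_u\rho_u,\\
\sigma_y\lambda_y+\lambda_y\rho_y=-\lambda_u,\qquad
\sigma_u\lambda_y=\lambda_y\rho_u,\qquad \sigma_y\lambda_u=\lambda_u\rho_y .
\end{gather*}
Note that $\rho_y$ and $\rho_u$ annihilate every $p_i$. On a block with $s_i=0$, all the products above that involve $u$ vanish, as does $\lambda_u$. The operators $\sigma_y\lambda_y$ and $\lambda_y\rho_y$ annihilate $q_i$ and send $p_i$ to $-p_{i+1}$ and $p_{i+1}$, respectively. So the conditions hold there.

On a block with $s_i=1$, write $p,q,q',p^+$ for $p_i,q_i,q'_i,p_{i+1}$. The action is
$$
\begin{array}{c|cccccc}
 &\rho_y&\lambda_y&\sigma_y&\rho_u&\lambda_u&\sigma_u\\ \hline
p&0&q&q&0&q'&q'\\
q&q'&-2q'&-q'&-p^+&p^+&0\\
q'&p^+&-p^+&0&0&0&0
\end{array}
$$
All products in the first three conditions vanish. The operators $\sigma_y\lambda_y$ and $\lambda_y\rho_y$ send $(p,q,q')$ to $(-2q',p^+,0)$ and $(q',-2p^+,0)$, so their sum is $-\lambda_u$. Both sides of the fifth condition give $(-p^+,0,0)$, and both sides of the sixth give $(p^+,0,0)$. This completes the check.

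Let $\D'_\eps$ be the subalgebra generated by the odd letters, that is, by $y,u$ if $\eps=1$ and by $y$ alone if $\eps=0$. Put $\Tilde u=u$ in the first case and $\Tilde u=u+p_{-1}$ in the second. Then $\D'_\eps$ contains $\Tilde u$ and $y(yy)=q_{-1}$. Successive multiplications by the odd letters show that it contains all blocks with $i\geqslant0$.

Give weight $1$ to the letters, weight $2i+2$ to $p_i$, and weight $2i+3$ to $q_i,q'_i$. The products of the extended chain add weights. Every new product involves only terms of weight smaller than the sum of the weights of the factors. Also, $\Tilde u-u$ has smaller weight than $u$. Take a tuple of basis elements of $\K_\eps(s)$ of total weight $N$ and replace each $u$ by $\Tilde u$. We get a tuple in $\D'_\eps$. The component of weight $N$ in the value of a multilinear $\Tilde f$ on this tuple is the value of $\Tilde f$ on the original tuple in $\K_\eps(s)$. Hence $\D'_\eps$ has the required property.
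\end{proof}

\subsection{Chains of given density}

For a real number $0<\alpha<1$ put $s^\alpha_i=\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor$ and
$$
\U_\alpha=\vr\G^+\bigl(\K_0(s^\alpha)\bigr)\subseteq\RA'.
$$
Clearly $\U_\alpha$ is not nilpotent.

We need a theorem of M.~H.~Peel~\cite{Peel}, see also~\cite[Theorem~24.1]{James}: if $\chr\F\neq2$ and $|j-k|\geqslant2$, then the Specht modules $S^{(n-j,1^j)}$ and $S^{(n-k,1^k)}$ of the symmetric group $\mathrm S_n$ have no common composition factor. The exterior power $\Lambda^j(\F^n)$ of the permutation module has a filtration with factors $S^{(n-j,1^j)}$ and $S^{(n-j+1,1^{j-1})}$, undefined terms being omitted. Therefore $\Lambda^j(\F^n)$ and $\Lambda^k(\F^n)$ have no common composition factor for $|j-k|\geqslant3$.

\begin{lm}\label{l:nilp}
If $\chr\F\neq2$ and $\alpha\neq\beta$, then $\U_\alpha\cap\U_\beta$ is nilpotent.
\end{lm}

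\begin{proof}
Let $O_n(\U)$ be the $\mathrm S_n$-module of multilinear operator polynomials in $x_1,\dots,x_n$ modulo the operator identities of $\U$. Put $x_i=\eta_i\otimes y+\xi_i\otimes u_1$, where the $\eta_i$ are distinct generators of $\G$ and the $\xi_i$ are products of disjoint pairs of further generators. The products $t_1\cdots t_n$ with $t_i\in\{\eta_i,\xi_i\}$ and exactly $j$ factors $\eta_i$ span an $\mathrm S_n$-module $M_j\cong\Lambda^j(\F^n)$.

For basis vectors $b,b'$ of $V$ and an operator polynomial $h$, write the coefficient of $b'$ in $(g\otimes b)h$ as $g\,\varphi_{b,b'}(h)$. Each $\varphi_{b,b'}$ is an $\mathrm S_n$-homomorphism into $\bigoplus_jM_j$. By multilinearity, the common kernel of these maps consists of operator identities of $\U_\alpha$.

A nonzero sequence of $n$ multiplications by letters crosses $m$ consecutive blocks completely, where $n-2\leqslant2m\leqslant n$, and makes at most two further steps. Crossing block $i$ uses $u_1$ exactly $s_i^\alpha$ times. A sum of $m$ consecutive terms of $s^\alpha$ differs from $\alpha m$ by less than~$1$. So only the modules $M_j$ with $|n-j-\alpha n/2|\leqslant3$ occur, and every composition factor of $O_n(\U_\alpha)$ is a composition factor of one of them.

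If $|\alpha-\beta|n\geqslant18$, then $O_n(\U_\alpha)$ and $O_n(\U_\beta)$ have no common composition factor. Their common quotient $O_n(\U_\alpha\cap\U_\beta)$ is therefore zero, which means nilpotency.
\end{proof}

\section{Superalgebras of small dimension}

\subsection{Two series of Spechtian varieties}

For $m\geqslant2$ define finitely based subvarieties of $\RA$ by
$$
\Sp^-_m:\quad uT_xT'_x=0,\qquad\qquad \Sp^+_m:\quad uT_xT'_y=uT_yT'_x,
$$
where $u$ runs over all products of $m$ factors and $T,T'\in\{L,R\}$.

\begin{lm}\label{l:noeth}
The varieties $\Sp_m^\pm$ are Spechtian.
\end{lm}

\begin{proof}
Let $A$ be the free algebra of $\Sp_m^\pm$ on $X$. Since $A/A^m$ is nilpotent, it suffices to prove the ascending chain condition for T-ideals contained in $A^m$.

On $A^m$, an operator word with a fixed pattern of symbols $L,R$ is symmetric in its variables for $\Sp^+_m$ and alternating for $\Sp_m^-$. By~\eqref{lr}, $A^m$ is spanned by the elements $uR^kL^l$. Here $u$ is a monomial of degree $m$, and the variables of the operator word are written in nondecreasing order. These variables form a commutative monomial $\mu$ of degree $k+l$, which is square-free in the case of $\Sp_m^-$.

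Let $E$ be the vector space with a basis of formal symbols $[u,\mu,k]$, mapped onto these elements. Increasing maps $\pi$ of the set of indices act on the symbols. By~\eqref{lr}, the operators $L_j$ and $R_j$ lift to $E$ in the form
\begin{align*}
L_j:\ &[u,\mu,k]\mapsto\pm[u,\mu x_j,k],\\
R_j:\ &[u,\mu,k]\mapsto\pm[u,\mu x_j,k+1]+c\,[u,\mu x_j,k],
\end{align*}
where the scalar $c$ depends on the symbol and on $j$. In the case of $\Sp_m^-$ both images are zero if $x_j$ divides $\mu$. The preimage of a T-ideal in $E$ is invariant under all these maps.

Well-order the symbols as follows. First compare $\mu$ lexicographically, starting from the variable of highest index. Then compare $k$. Then compare the bracket arrangement of $u$ in some fixed order, and finally its sequence of indices lexicographically. If one of our maps does not annihilate the leading symbol of $e\in E$, then the images of this symbol and of $e$ have the same leading symbol.

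Write $[u,\mu,k]\preccurlyeq[u',\mu',k']$ if
$$
\pi(u)=u',\qquad \pi(\mu)\mid\mu',\qquad k\leqslant k',\qquad \deg\mu-k\leqslant\deg\mu'-k'
$$
for some increasing $\pi$. The set of leading symbols of an invariant subspace is closed upwards under $\preccurlyeq$. To see this, apply $\pi$, then $R_j$ for $k'-k$ of the factors $x_j$ of $\mu'/\pi(\mu)$, and $L_j$ for the other factors.

Higman's lemma~\cite{Higman} says that finite sequences over a well-quasi-ordered set are well-quasi-ordered by embedding. Encode $(u,\mu)$ by the finite sequence whose $i$th term consists of the set of positions of $x_i$ in $u$ and the exponent of $x_i$ in $\mu$. Sets of positions are compared by equality and exponents in the usual way. There are finitely many bracket arrangements, and a finite product of well-quasi-orders is a well-quasi-order. Hence $\preccurlyeq$ is a well-quasi-order. So the sets of leading symbols in an ascending chain of invariant subspaces stabilize, and the chain itself stabilizes.
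\end{proof}

\subsection{The action on the square}

\begin{lm}\label{l:small}
Let $A$ be an $\RA$-superalgebra with $\dim A/A^2\leqslant1$ or $\dim A^2\leqslant2$. Then $\vr\G(A)$ is Spechtian.
\end{lm}

\begin{proof}
Put $V=A^2$, and let $Z$ be the graded subspace of all $a\in A$ with $aV=Va=0$. We claim that $A$ is nilpotent or $\dim A/Z\leqslant1$. This will prove the lemma. Indeed, in the second case an element of $\G(A)$ acts on $\G(V)$ through a single Grassmann coefficient of fixed parity. So $\G(A)$ lies in $\Sp_2^+$ or $\Sp_2^-$, and Lemma~\ref{l:noeth} applies.

The claim is clear if $\dim A/A^2\leqslant1$, since $V\subseteq Z$. Let $\dim V\leqslant2$. We use \eqref{srho} and \eqref{slam}, where now $\rho_{ab}=\lambda_{ab}=0$.

\textit{Case 1: $V$ is purely even or purely odd.} Then $A_1\subseteq Z$. If $\rho_a=0$ for all $a\in A_0$, then $\lambda_b\lambda_a=0$ for all $a,b$, and $A$ is nilpotent. Otherwise $\dim V=2$. A linear space of $2\times2$ matrices with zero square has dimension at most one. Hence $A_0=\F e\oplus K$, where $N=\rho_e\neq0$, $N^2=0$, and $\rho_b=0$ for $b\in K$. By~\eqref{slam},
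$$
\lambda_b\lambda_a=0\qquad(b\in K,\ a\in A_0).
$$
If $\lambda_b=0$ for all $b\in K$, then $K\subseteq Z$ and we are done. If not, then $\lambda_e$ is singular, so $\lambda_e^2=(\tr\lambda_e)\lambda_e$. The relation $\lambda_eN-N\lambda_e=\lambda_e^2$ gives $(\tr\lambda_e)^2=0$. Thus $\lambda_e$ has zero square and commutes with $N$, whence $\lambda_e=cN$. For $b\in K$ we now have $\lambda_bN=(1+c)N\lambda_b$, so $N\lambda_bN=0$. Together with $\lambda_b^2=0$ this gives $\lambda_b\in\F N$. Therefore $A$ is nilpotent.

\textit{Case 2: $V=\F v_0\oplus\F v_1$ with $|v_i|=i$.} For even $a$ the operators $\rho_a,\lambda_a$ are diagonal. So $\rho_a^2=0$ gives $\rho_a=0$, and then \eqref{slam} gives $\lambda_a^2=0$ and $\lambda_a=0$. Thus $A_0\subseteq Z$. For odd $a$ write
$$
v_i\rho_a=r_i(a)v_{1-i},\qquad v_i\lambda_a=l_i(a)v_{1-i}.
$$
By~\eqref{srho}, the linear forms $r_0,r_1$ on $A_1$ are linearly dependent. By~\eqref{slam},
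\begin{equation}\label{forms}
l_i(a)\,r_j(b)=-l_j(a)\,(r_i+l_i)(b),\qquad\{i,j\}=\{0,1\}.
\end{equation}
If $r_i=l_i=0$ for some $i$, then $A$ is nilpotent, so we exclude this. It remains to show that the four forms span a space of dimension at most one.

This is clear if $l_0=l_1=0$. If $l_i\neq0=l_j$, then \eqref{forms} gives $r_j=0$, which was excluded. If $l_0,l_1$ are linearly independent, then \eqref{forms} gives $r_j=r_i+l_i=0$ for both choices of $(i,j)$, a contradiction. Finally, let $l_1=cl_0\neq0$. Then $r_1+cr_0=-cl_0$. So the span of $r_0,r_1$, which has dimension at most one, contains $l_0$ and $l_1$.
\end{proof}

\section{Subvarieties of $\V$}

\subsection{Linear generators of the free algebra}\label{ss:free}

On the square of an $\RA'$-algebra we have
\begin{equation}\label{rel}
L_xR_x=0,\qquad R_xR_y=0,\qquad L_xL_y=L_yR_x-R_xL_y .
\end{equation}
The second relation follows from the linearization $(ab)c=-(cb)a$ of~\eqref{jn}, and the third is~\eqref{lr}. These relations give
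$$
[(x,zt,x),y]=-2(zt)R_xL_xR_y .
$$
In~\cite{K15}, $\RA'$ is defined by $(x\circ y)\circ z=0$, where $x\circ y=xy+yx$, and $\V$ is defined by the additional identity $[(x,zt,x),y]=0$. The last formula and~\cite[Lemma~1.1]{K15} show that our definitions agree with these when $\chr\F\neq2$.

Let $\Ag$ be the free $\V$-algebra on $X$, and let $\Lambda=\bigoplus\Lambda^m$ be the exterior algebra on $X$. By \eqref{rel} and \eqref{vv}, a word $\cdots LRLR$ ending in $R$ is an alternating function of its variables as an operator on $\Ag^2$. We denote it by $W(x_{i_1}\wedge\dots\wedge x_{i_m})$ and extend $W$ linearly to $\Lambda$, with $W(1)=\mathrm{id}$. By~\eqref{rel}, every operator polynomial without constant term acts on $\Ag^2$ as
\begin{equation}\label{opform}
W(\xi)+\sum_kW(\xi_k)L_k,\qquad \xi\in\textstyle\bigoplus_{m\geqslant1}\Lambda^m,\quad\xi_k\in\Lambda .
\end{equation}

Let $E$ be the sum of the spaces $(\Lambda^1\oplus\Lambda^2)\otimes\Lambda^m$ over all even $m\geqslant2$. Define a linear map $e\mapsto\langle e\rangle$ from $E$ to $\Ag$ by
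$$
\langle x_i\otimes\xi\rangle=x_iW(\xi),\qquad \langle x_i\wedge x_j\otimes\xi\rangle=(x_ix_j)W(\xi).
$$
It is well defined, because $L_xR_x=0$ on all of $\Ag$ and $x^2L_yR_z=(yx)R_xR_z=0$. It commutes with linear substitutions of the variables. Writing $(\theta\otimes\xi)\wedge x$ for $\theta\otimes(\xi\wedge x)$, we obtain from~\eqref{rel}
\begin{equation}\label{rules}
\langle e\rangle R_x=0,\qquad \langle e\rangle L_xR_y=-\langle e\rangle L_xL_y=\langle e\wedge x\wedge y\rangle .
\end{equation}
In degree three, $\Ag$ is spanned by the elements $(xy)z=yL_xR_z\in\langle E\rangle$ and $(xy)L_z$. Induction using \eqref{rel} and \eqref{rules} now shows that $\Ag^3R_x\subseteq\langle E\rangle$, and that each homogeneous $f\in\Ag$ of degree $n\geqslant4$ can be written as
\begin{equation}\label{nf}
f=\langle e\rangle+\sum_k\langle e_k\rangle L_k,\qquad e,e_k\in E,\quad\deg e=n,\quad\deg e_k=n-1 .
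\end{equation}

\subsection{Auxiliary $\V$-superalgebras}\label{ss:aux}

Following~\cite{K15}, let $\A$ have the even basis element $a$, the odd basis elements $y,z,z',v,w$, and the nonzero products
$$
zz=a,\qquad ya=v,\qquad z'a=w,\qquad yv=vy=a .
$$
We use three subalgebras of $\A$, given by their bases:
$$
\B:\ y,z,a,v;\qquad\quad \C:\ y,z',a,v,w;\qquad\quad \A':\ y,z+z',a,v,w .
$$
The last is the five-dimensional superalgebra of~\cite{K15}. It is generated by the two odd elements $y$ and $z+z'$.

Substitute in $\G(\A)$
$$
x_i=\eta_i\otimes y+\zeta_i\otimes z+\zeta'_i\otimes z'+\alpha_i\otimes a+\nu_i\otimes v+\omega_i\otimes w .
$$
Substitutions in $\G(\B)$, $\G(\C)$, $\G(\A')$ correspond to the conditions $\zeta'_i=\omega_i=0$, $\zeta_i=0$, $\zeta_i=\zeta'_i$, respectively. We have
\begin{equation}\label{act}
(g\otimes a)L_i=g\eta_i\otimes v+g\zeta'_i\otimes w,\qquad (g\otimes v)R_i=-(g\otimes v)L_i=g\eta_i\otimes a,
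\end{equation}
while $R_i$ annihilates $g\otimes a$, and both operators annihilate $g\otimes w$. Lemma~\ref{l:test}, with $P=\G_0\otimes a$ and $Q=\G_1\otimes(\F v+\F w)$, shows that $\G(\A)\in\RA'$. Identity~\eqref{vv} follows from \eqref{act} and $\eta_i^2=0$. Thus $\G(\A)\in\V$.

Extend $x_i\mapsto\eta_i$ to a homomorphism $\eta\colon\Lambda\to\G$. The substitution gives
\begin{equation}\label{val}
\begin{aligned}
\langle x_i\otimes\xi\rangle&\mapsto\alpha_i\,\eta(\xi)\otimes a,\\
\langle x_i\wedge x_j\otimes\xi\rangle&\mapsto(\zeta_i\zeta_j+\nu_i\eta_j-\nu_j\eta_i)\,\eta(\xi)\otimes a .
\end{aligned}
\end{equation}
We call a family of coefficients \textit{generic} if its odd members are distinct generators of $\G$ and its even members are products of disjoint pairs of further generators. By Lemma~\ref{l:env}, the ideals of identities of $\G(\B)$ and $\G(\C)$, and hence that of $\Lg$, are multihomogeneous.

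\begin{lm}\label{l:B}
If a homogeneous $f\in\Ag$ of degree at least four is an identity of $\G(\B)$, then $f\Ag=\Ag f=0$.
\end{lm}

\begin{proof}
Write $f$ as in~\eqref{nf}. Take $\nu_i=0$ and generic $\eta_i,\zeta_i,\alpha_i$. By \eqref{act} and \eqref{val}, the coefficient of $a$ gives $e=0$, and the coefficient of $v$ gives $\sum_ke_k\wedge x_k=0$. Now apply~\eqref{rules}.
\end{proof}

\begin{lm}\label{l:C}
A polynomial $f$ without linear terms is an identity of $\G(\C)$ if and only if all $\partial_kf$ annihilate $\Ag^2$. Moreover, $\Lg\subseteq\vr\G(\A')\subseteq\vr\Gr2\V$.
\end{lm}

\begin{proof}
Write $\G(\C)=Y\oplus V$, where $Y$ comes from $y,z'$ and $V$ from $a,v,w$. Since $Y^2=0$, formula~\eqref{der} shows that $f$ is an identity if and only if all $\partial_kf$ annihilate $V$ under all substitutions from $Y$.

An operator polynomial that annihilates $\Ag^2$ annihilates $\G(\C)^2$. This square contains $e_ie_jV$ for all $i,j$, so the polynomial annihilates $V$. Conversely, suppose that the operator~\eqref{opform} annihilates $V$. Take generic $\eta_i,\zeta'_i,\nu$, and apply the operator to $1\otimes a$ and $\nu\otimes v$. The coefficients of $w$ show that the even and the odd parts of all $\xi_k$ vanish. The coefficients of $a$ then give $\xi=0$. This proves the first assertion.

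The elements $z+z'$ and $z'$ act on $a,v,w$ in the same way. So by~\eqref{der}, every identity of $\G(\A')$ holds in $\G(\C)$. Also $\B\cong\A'/\F w$. This proves the first inclusion. The second follows from Lemma~\ref{l:env}, because $\A'$ is a $\V$-superalgebra on two odd generators.
\end{proof}

\subsection{Varieties containing $\Lg$}

\begin{lm}\label{l:above}
Let $\Lg\subseteq\U\subseteq\V$. Then $\U$ is finitely based if and only if the elements of its ideal of identities in $\Ag$ have bounded degree. The varieties $\Lg$, $\vr\G(\A')$, and $\vr\Gr2\V$ are non-finitely based.
\end{lm}

\begin{proof}
Let $f\in\Ag$ be a homogeneous identity of $\Lg$ of degree $n$. By Lemma~\ref{l:C} and~\eqref{der}, the image of $f$ under an endomorphism of $\Ag$ depends only on the linear parts of the images of the variables. So this image is again a homogeneous identity of $\Lg$ of degree $n$. By Lemma~\ref{l:B}, the T-ideal generated by $f$ has no elements of degree greater than $\max(n,4)$. The homogeneous components of identities of $\U$ are identities of $\Lg$. Hence finitely many identities of $\U$ generate a T-ideal of bounded degree, and the first assertion follows.

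Put $g_n=(x_1x_2)H_nL_1$. By \eqref{act} and \eqref{val}, its value in $\G(\A)$ is
$$
\zeta_1\zeta_2\,\eta_1\cdots\eta_{2n}\,\zeta'_1\otimes w .
$$
Thus $g_n\neq0$ in $\Ag$, but $g_n$ is an identity of $\G(\C)$. By Lemma~\ref{l:C} and~\eqref{der}, the value of $g_n$ in $\Gr2\V$ depends only on the linear parts of the arguments. The linear part of $x_1$ has the form $\eta\otimes u_1+\zeta\otimes u_2$ with $\eta,\zeta\in\G_1$. Since $g_n$ has degree three in $x_1$, and any product of three factors from $\{\eta,\zeta\}$ is zero, $g_n$ vanishes on $\Gr2\V$. By Lemma~\ref{l:C}, all three varieties contain $\Lg$ and satisfy every $g_n=0$.
\end{proof}

\subsection{Varieties not containing $\Lg$}

In this subsection $\chr\F\neq2$, and $\U$ is a nonzero subvariety of $\V$.

\begin{lm}\label{l:tail}
If $\G(\C)\notin\U$, then $\U$ satisfies \eqref{tail} for some $n$ and is Spechtian.
\end{lm}

\begin{proof}
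By Lemma~\ref{l:C}, $\U$ has an operator identity $h$ of the form~\eqref{opform} that is nonzero on $\Ag^2$. Its degree in each variable is at most two and $|\F|\geqslant3$, so we may assume that $h$ is homogeneous of some degree $m$. Replacing $h$ by $hL_1$ if necessary, we may also assume that some $\xi_k\neq0$.

Let $s,t$ be new variables. Multiply $h$ on the left by $R_t$ if $m$ is odd, and by $R_sL_t$ if $m$ is even. By~\eqref{rel}, the term $W(\xi)$ disappears, and each $\xi_k$ is replaced by $t\wedge\xi_k$ or $s\wedge t\wedge\xi_k$. We obtain an operator identity $\sum_kW(\xi'_k)L_k$, where the $\xi'_k$ have the same odd degree and are not all zero.

A further left multiplication by $R_iL_j$ multiplies each $\xi'_k$ by $x_i\wedge x_j$. Choose an odd $N$ exceeding all indices present, and a monomial $\mu$ occurring in some $\xi'_k$. Multiply by all those variables among $x_1,\dots,x_N$ that do not occur in $\mu$; their number is even. All monomials other than $\mu$ disappear, and we get
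$$
W(x_1\wedge\dots\wedge x_N)L_\ell=0,
$$
where $\ell$ is a nonzero linear combination of $x_1,\dots,x_N$. An invertible linear change of these variables makes $\ell=x_N$. One more left multiplication by an operator $L$ gives~\eqref{tail} with $2n=N+1$.

Now let $u\in\Ag^{2n+1}$. Then $uR_x$ is a combination of elements $cW(\xi\wedge x)$ with $c\in\Ag^2$ and $\deg\xi=2n-1$. So $uR_xL_x=0$ in $\U$. By~\eqref{rel}, also $uL_xL_x=-uR_xL_x=0$ and $uL_xR_x=uR_xR_x=0$. Thus $\U\subseteq\Sp^-_{2n+1}$, and Lemma~\ref{l:noeth} applies.
\end{proof}

\begin{lm}\label{l:ker}
Every homogeneous identity $f\in\Ag$ of $\G(\C)$ of degree at least $2n+3$ is a consequence of~\eqref{head}.
\end{lm}

\begin{proof}
Define $\delta\colon\Lambda^2\otimes\Lambda^m\to\Lambda^1\otimes\Lambda^{m+1}$ by
$$
\delta(x_i\wedge x_j\otimes\xi)=x_i\otimes(x_j\wedge\xi)-x_j\otimes(x_i\wedge\xi).
$$
Write $f$ as in~\eqref{nf} and evaluate it generically in $\G(\C)$. By \eqref{act} and \eqref{val}, the coefficients of $a$ and $w$ show that each of $e,e_k$ is either zero or lies in the kernel of $\delta$ on $\Lambda^2\otimes\Lambda^m$ for some even $m\geqslant2n$.

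Let $J\subseteq\ker\delta$ be spanned by the elements $(x\wedge x')\otimes(x\wedge x'\wedge\xi)$, where $x,x'\in\Lambda^1$ and $\xi\in\Lambda^{m-2}$. By~\eqref{rules}, $\langle J\rangle$ consists of consequences of~\eqref{head}. It remains to prove that $\ker\delta=J$. We do this for each multidegree separately.

If two variables have degree two, then the component is one-dimensional and lies in $J$.

Suppose that exactly one variable $x$ has degree two. The component has a basis of monomials $b_j=\pm(x\wedge x_j)\otimes\xi_j$, indexed by the other variables. We choose the signs so that all $\delta(b_j)$ equal the same nonzero monomial. Then the kernel is spanned by the differences $b_j-b_k$. These arise by linearization in $x'$, and so lie in $J$.

Finally, consider the multilinear component in $x_1,\dots,x_{m+2}$. It has a basis of monomials $b_{ij}=b_{ji}=\pm(x_i\wedge x_j)\otimes\xi_{ij}$. The corresponding component of the target has a basis $c_i=\pm x_i\otimes\xi_i$. Choose the signs so that the exterior product of the two tensor factors is always $x_1\wedge\dots\wedge x_{m+2}$. Then $\delta(b_{ij})=c_i+c_j$. Linearization in both $x$ and $x'$ gives
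$$
b_{ij}-b_{jk}+b_{kl}-b_{li}\in J\qquad(i,j,k,l\text{ distinct}).
$$
Taking $l=1$, we see that all $b_{ij}$ with $i,j>1$ are congruent to each other modulo $J$ and the span of the $b_{1i}$. So the component is spanned modulo $J$ by $b_{23}$ and the $b_{1i}$. Their images $c_2+c_3$ and $c_1+c_i$ are linearly independent, because $\chr\F\neq2$.
\end{proof}

\begin{lm}\label{l:head}
If $\G(\C)\in\U$ and $\G(\B)\notin\U$, then $\U$ satisfies \eqref{head} for some $n$ and is finitely based.
\end{lm}

\begin{proof}
Let $f$ be an identity of $\U$ that fails in $\G(\B)$, and let $r,s,t$ be new variables. By~\eqref{act}, one of $fL_sR_t$ and $fR_rL_sR_t$ also fails in $\G(\B)$. So $\U$ has an identity $\langle e\rangle$ with $0\neq e\in E$. This identity holds in $\G(\C)$, and \eqref{val} shows that $e$ has no component in $\Lambda^1\otimes\Lambda$. Thus $e=\sum_\mu\theta_\mu\otimes\mu$, where $\theta_\mu\in\Lambda^2$ and $\mu$ runs over monomials of even degree.

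Choose $\mu$ of least degree with $\theta_\mu\neq0$. Choose $n$ so that all indices occurring in $e$ are at most $2n-2$. Using~\eqref{rules}, multiply by all those variables among $x_1,\dots,x_{2n}$ that do not occur in $\mu$. We obtain the identity
$$
\langle\theta_\mu\otimes(x_1\wedge\dots\wedge x_{2n})\rangle=0 .
$$
Let $x_i\wedge x_j$ occur in $\theta_\mu$. Apply the substitution $x_i\mapsto x_i+x_{2n-1}$ and subtract the original identity. Then do the same with $x_j\mapsto x_j+x_{2n}$. Both substitutions preserve $x_1\wedge\dots\wedge x_{2n}$, and $\theta_\mu$ is turned into a nonzero multiple of $x_{2n-1}\wedge x_{2n}$. After renaming the variables we have~\eqref{head}.

The homogeneous components of any identity of $\U$ hold in $\G(\C)$. By Lemma~\ref{l:ker}, those of degree at least $2n+3$ follow from~\eqref{head}. Hence $\U$ is defined within $\V$ by \eqref{head} and identities of degree less than $2n+3$.
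\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{t1}]
Put $\eps=1$ in the first case and $\eps=0$ in the second. By Lemmas~\ref{l:deform} and~\ref{l:env}, the variety $\vr\Gr r\U$ contains $\G^+(\K_\eps(s))$ for every nonzero sequence $s$ of zeros and ones. If it were defined by identities of degree at most $d$, then Lemmas~\ref{l:growth} and~\ref{l:exp} would give $m!\leqslant C^{2md+3}$ for all $m$. This is impossible.

The free $\RA$-superalgebra $A$ on one odd generator has $\dim A/A^2=1$, and $\Gr1\RA\subseteq\G(A)$. So $\Gr1\RA$ is finitely based by Lemma~\ref{l:small}. This recovers the finite basis theorem of~\cite{P07}, now over any field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
If $\dim A\leqslant4$, then $\dim A^2\leqslant2$ or $\dim A/A^2\leqslant1$, so Lemma~\ref{l:small} applies. The algebras $\G(\A')$ and $\Gr2\V$ are non-finitely based by Lemma~\ref{l:above}.
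\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Lemmas~\ref{l:tail} and~\ref{l:head}, a subvariety of $\V$ that does not contain $\Lg$ is finitely based and satisfies \eqref{head} or \eqref{tail} for some $n$. Its own subvarieties do not contain $\Lg$ either, so it is Spechtian. Since $\Lg$ is non-finitely based by Lemma~\ref{l:above}, it is the only limit subvariety of $\V$.

By \eqref{act} and \eqref{val}, identity \eqref{head} fails in $\G(\B)$ and identity \eqref{tail} fails in $\G(\C)$, for every $n$. So a variety satisfying one of them does not contain $\Lg$. This proves the criterion for the Specht property. The last assertion now follows from Lemma~\ref{l:above}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
The varieties $\U_\alpha$ are not nilpotent, so by Lemma~\ref{l:nilp} they are pairwise distinct. By locality and Lemma~\ref{l:env}, the identities of $\U_\alpha$ of degree at most $d$ are determined by the set of tuples
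$$
\bigl(|p_i|,\,s^\alpha_i,\dots,s^\alpha_{i+d-1}\bigr),\qquad i\geqslant0 .
$$
For each $d$ there are only finitely many such sets. Hence at most countably many of the $\U_\alpha$ are finitely based. Each of the remaining ones, of which there are continuum many, contains a limit variety. A limit variety is not nilpotent, so by Lemma~\ref{l:nilp} these limit varieties are pairwise distinct.
\end{proof}

\begin{rem}
{\upshape
The lower bound in Theorem~\ref{t2} concerns metabelian superalgebras, and we do not know the corresponding minimum for all right alternative superalgebras. Theorems~\ref{t3} and~\ref{t4} are not claimed in characteristic~$2$. Unlike the theorem of~\cite{K15}, Theorem~\ref{t1} does not provide explicit bases of identities.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Belkin}
V.~P.~Belkin, Varieties of right alternative algebras, \textit{Algebra and Logic} \textbf{15} (1976), 309--320.

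\bibitem{Cohen}
D.~E.~Cohen, On the laws of a metabelian variety, \textit{J. Algebra} \textbf{5} (1967), 267--273.

\bibitem{Drensky}
V.~Drensky, Finite basis problem for varieties of algebraic systems, arXiv:2602.18805.

\bibitem{GMZ}
A.~Giambruno, S.~Mishchenko, M.~Zaicev, Codimensions of algebras and growth functions, \textit{Adv. Math.} \textbf{217} (2008), 1027--1052.

\bibitem{Higman}
G.~Higman, Ordering by divisibility in abstract algebras, \textit{Proc. London Math. Soc.} (3) \textbf{2} (1952), 326--336.

\bibitem{I86}
I.~M.~Isaev, Finite-dimensional right alternative algebras that do not generate finitely based varieties, \textit{Algebra and Logic} \textbf{25} (1986), 86--96.

\bibitem{I89}
I.~M.~Isaev, Inherently non-finitely based varieties of algebras, \textit{Siberian Math. J.} \textbf{30} (1989), 892--894.

\bibitem{IK}
I.~M.~Isaev, A.~V.~Kislitsin, Identities in vector spaces and examples of finite-dimensional linear algebras having no finite basis of identities, \textit{Algebra and Logic} \textbf{52} (2013), 290--307.

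\bibitem{James}
G.~D.~James, \textit{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. \textbf{682}, Springer, 1978.

\bibitem{Kemer}
A.~R.~Kemer, Finite basis property of identities of associative algebras, \textit{Algebra and Logic} \textbf{26} (1987), 362--397.

\bibitem{K15}
A.~Kuz'min, Non-finitely based varieties of right alternative metabelian algebras, arXiv:1502.05431.

\bibitem{KS}
A.~Kuz'min, I.~Shestakov, Basic superranks for varieties of algebras, arXiv:1508.05956.

\bibitem{Medvedev}
Yu.~A.~Medvedev, Finite basis property of varieties with binomial identity, \textit{Algebra and Logic} \textbf{17} (1978), 458--472.

\bibitem{MV}
S.~Mishchenko, A.~Valenti, An uncountable family of almost nilpotent varieties of polynomial growth, arXiv:1701.06469.

\bibitem{P00}
S.~V.~Pchelintsev, An almost Spechtian variety of alternative algebras over a field of characteristic~3, \textit{Sb. Math.} \textbf{191} (2000), 909--925.

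\bibitem{P07}
S.~V.~Pchelintsev, On identities of right alternative metabelian Grassmann algebras, \textit{J. Math. Sci.} \textbf{154} (2008), 230--248.

\bibitem{Peel}
M.~H.~Peel, Hook representations of the symmetric groups, \textit{Glasgow Math. J.} \textbf{12} (1971), 136--149.

\end{thebibliography}

\end{document}
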